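\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{List recovery has no friends either:\\
\Large The optimal alphabet size at the generalized Singleton bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code of rate $R$ that is list-recoverable from input lists of size $\ell$ with
output lists of size $L$ must require an agreement fraction of at least
$\frac{\ell+LR}{L+1}$. We study the alphabet size $q$ needed to come within $\eps$
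of this generalized Singleton bound, for arbitrary codes. For $\ell=1$, Alrabiah,
Guruswami and Li proved that $q$ is exponential in $1/\eps$, with a constant that
decays exponentially in $L$, and asked whether the dependence on $L$ can be removed.

For large input lists we remove this dependence and also find the constant in the
exponent. If $\eps\to0$ and $\ell$ is superpolynomial in $1/\eps$, then for every $L$
the least possible alphabet size is $\ell^{(1+o(1))R/\eps}$, which random codes attain.
An exponential lower bound independent of $L$ already holds for
$\ell\ge\Omega_R(1/\eps)$. We also determine the optimal rate to first order when
$\ell$ and $q/\ell$ are large and $L$ is proportional to $\ell$. At error fraction
$\rho$ it is $(1-\rho-\ell/L)(1-\log_q\ell)$.

We do not settle the original question for $\ell=1$. For small $\ell$, our bound
that is uniform in $L$ is only $2^{\Omega_R(\sqrt{\ell/\eps})}$.
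\end{abstract}

\section{Introduction}

A code $C\subseteq[q]^n$ is \emph{$(\rho,\ell,L)$-list-recoverable} if, for all sets
$S_1,\dots,S_n\subseteq[q]$ of size at most $\ell$, at most $L$ codewords $c$ satisfy
$c_i\in S_i$ in at least $(1-\rho)n$ coordinates. The case $\ell=1$ is list decoding.
We write $\alpha=1-\rho$ for the agreement fraction.

The generalized Singleton bound says that a long list-recoverable code of rate $R$ has
$(L+1)\alpha\ge\ell+LR$, up to lower-order terms. Shangguan and Tamo~\cite{ST20} proved
this for $\ell=1$. After partial results in~\cite{GST24}, Brakensiek, Chen, Putterman
and Zhang~\cite{BCPZ26} proved it for all $\ell$, and showed that it can be approached
over sufficiently large alphabets. We say that a code is
\emph{$(\ell,L)$-list-recoverable with gap $\eps$ at rate $R$} if it has rate at least
$R$ and is $(1-\alpha,\ell,L)$-list-recoverable, where $\alpha\le1$ is given by
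\begin{equation}\label{eq:gap}
  (L+1)\,\alpha=\ell+L(R+\eps).
\end{equation}
The requirement $\alpha\le 1$ forces $L\ge\ell$. For $\ell=1$, the radius $1-\alpha$ is
the familiar $\frac{L}{L+1}(1-R-\eps)$.

How large must the alphabet be for the gap to be $\eps$? When $\ell=L=1$,
algebraic-geometry codes show that $O(1/\eps^2)$ symbols are enough~\cite{TVZ82,GS95}.
Alrabiah, Guruswami and Li~\cite{AGL24} showed that this fails for $\ell=1$ and every
$L\ge2$, where $q\ge2^{\Omega_{L,R}(1/\eps)}$. Our main result is a lower bound for
list recovery whose constants do not depend on the list sizes.

\begin{theorem}\label{thm:main}
Let $R\in(0,1)$, $0<\eps\le\frac{1-R}{4}$ and $0<\gamma\le1$. Let $\ell,L$ be positive
integers such that
\[
  D:=\min\left\{\ell,\ \floor{\frac{\gamma^2R(1-R)}{512}\,\eps L}\right\}\ge2 .
\]
For all sufficiently large $n$, every code $C\subseteq[q]^n$ that is
$(\ell,L)$-list-recoverable with gap $\eps$ at rate $R$ satisfies
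\[
  \log q\ \ge\ \Bigl(1+\frac{R}{(1+\gamma)\eps}\Bigr)\log D .
\]
\end{theorem}

The theorem assumes nothing about linearity or minimum distance, and it includes the
zero-error case $\alpha=1$. Taking $\gamma=1$ shows that $q\ge2^{R/(2\eps)}$ whenever
$\ell\ge2$ and $L\ge\frac{1024}{R(1-R)\eps}$. Since $L\ge\ell$, this covers every $L$
once $\ell\ge\frac{1024}{R(1-R)\eps}$.

The standard random coding argument with deletions gives a matching construction. We
include the calculation in Appendix~\ref{app:random}.

\begin{proposition}\label{pr:random}
Let $R,\eps>0$ and $\ell,L$ be such that $\alpha\le1$ in~\eqref{eq:gap}. If
$\eps\log q\ge(R+\eps)\log\ell+5$, then for all sufficiently large $n$ there is a code
in $[q]^n$ that is $(\ell,L)$-list-recoverable with gap $\eps$ at rate $R$.
\end{proposition}

\begin{corollary}\label{cor:sharp}
Fix $R\in(0,1)$. Let $q^*$ be the least alphabet size that admits arbitrarily long
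codes that are $(\ell,L)$-list-recoverable with gap $\eps$ at rate $R$. If $\eps\to0$,
$\ell\to\infty$ and $\eps L\ge\ell^{1-o(1)}$, then
\[
  q^*=\ell^{(1+o(1))R/\eps}.
\]
In particular, if $\ell\ge(1/\eps)^{\omega(1)}$, then this holds for every $L$ with
$\alpha\le1$.
\end{corollary}

So in this range no construction, algebraic or otherwise, improves on random codes by
even a constant factor in the exponent.

\begin{remark}\label{rem:capacity}
The list-recovery capacity bound $R\le\alpha(1-\log_q\ell)$ implies
$\log q\ge\alpha\log\ell/(\alpha-R)$. By~\eqref{eq:gap},
$\alpha-R=\eps+(\ell-\alpha)/L$. The capacity bound is therefore of the right order
only when $L\ge\Omega(\ell/\eps)$. When $L=O(\ell)$, it gives a polynomial in $\ell$
whose degree does not grow as $\eps\to0$.
\end{remark}

At a constant gap, the same idea shows that the Singleton bound and the capacity bound
multiply.

\begin{theorem}\label{thm:product}
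Fix $0<\theta<\alpha\le1$, and let $\ell\to\infty$, $q/\ell\to\infty$ and
$\ell/L\to\theta$. The supremum $R$ of the rates of arbitrarily long $q$-ary
$(1-\alpha,\ell,L)$-list-recoverable codes satisfies
\[
  R=(\alpha-\theta+o(1))\,(1-\log_q\ell).
\]
\end{theorem}

Theorem~\ref{thm:main} says nothing when $\eps$ is much smaller than $1/L$. For that
range we extend the theorem of~\cite{AGL24} to list recovery, with a constant that
depends only on $R$ and the ratio $\ell/L$.

\begin{theorem}\label{thm:star}
Let $R\in(0,1)$, $\eps>0$, $\ell\ge1$ and $L\ge8\ell/(1-R)$. For all sufficiently large
$n$, every code $C\subseteq[q]^n$ that is $(\ell,L)$-list-recoverable with gap $\eps$
at rate $R$ satisfies
\[
  \log q\ \ge\ \frac{R(1-R)^2}{48}\cdot\frac{\ell}{L}\cdot\frac1\eps .
\]
\end{theorem}

\begin{corollary}\label{cor:uniform}
In the setting of Theorem~\ref{thm:star}, if $\eps\le\frac{1-R}{4}$, then
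$\log q\ge\Omega_R\bigl(\min\{1/\eps,\sqrt{\ell/\eps}\}\bigr)$, uniformly in $L$.
\end{corollary}

For $\ell=1$ this gives $q\ge2^{\Omega_R(1/\sqrt\eps)}$, which~\cite{AGL24} obtained
under an additional assumption on the distance. It falls short of the bound
$2^{\Omega_R(1/\eps)}$ that they ask for, and we leave that question open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $q\ge2$. The rate of $C\subseteq[q]^n$ is
$\frac1n\log_q|C|$. We write $c|_A$ for the restriction of a word $c$ to
$A\subseteq[n]$. The terms $O(1)$ and ``sufficiently large $n$'' may depend on all the
other parameters. Our theorems bound $q$ from below, so only finitely many values of
$q$ have to be excluded, and the threshold for $n$ can be taken independent of $q$.

A \emph{list system} is a tuple $(S_1,\dots,S_n)$ of subsets of $[q]$. It
\emph{contains $c$ on $A$} if $c_i\in S_i$ for all $i\in A$. To \emph{insert $c$ on $A$}
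is to add $c_i$ to $S_i$ for every $i\in A$. The \emph{load} of coordinate $i$ is
$|S_i|$. Throughout, we set
\begin{equation}\label{eq:tkv}
  t=\ceil{\alpha n},\qquad k=\floor{Rn}-\ceil{\log\bigl(8(L+1)^2\bigr)},\qquad v=t-k .
\end{equation}
Then $v=(\alpha-R)n+O(1)$, and a code of rate at least $R$ has $|C|\ge8(L+1)^2q^k$.
A \emph{violation} consists of a list system with all loads at most $\ell$ and $L+1$
distinct codewords, each contained in it on at least $t$ coordinates. A
$(1-\alpha,\ell,L)$-list-recoverable code has no violation.

We distribute loads using the following fact.

\begin{lemma}\label{lem:deal}
Let $W$ be a finite set with nonnegative integer capacities $(r_i)_{i\in W}$. If
$\sum_{i\in W}\min\{r_i,N\}\ge Nu$, then there are sets $P_1,\dots,P_N\subseteq W$ of
size $u$ such that each $i$ lies in at most $r_i$ of them.
\end{lemma}

\begin{proof}
Write down each $i$ consecutively $\min\{r_i,N\}$ times, and deal the first $Nu$ entries
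cyclically to the $N$ sets. No set receives the same element twice.
\end{proof}

\section{Technical overview}\label{sec:overview}

A list system has room for $\ell n$ symbols. To find a violation, we must fit $L+1$
codewords into this room, so we want codewords that need few symbols of their own.
Section~\ref{ssec:compare} describes our three ways of producing them and what is taken
from earlier work. The warmups then derive the Singleton bound, the capacity bound and
Theorem~\ref{thm:product}.

\subsection{Comparison to earlier work}\label{ssec:compare}

\begin{enumerate}
\item \textbf{Chains.} By pigeonhole, a new codeword can share $k$ symbols with the
previous one. It then needs $v$ symbols of its own. This sharing is the mechanism
behind the Singleton bounds of~\cite{ST20,GST24,BCPZ26}. We use chains to fill whatever
room the other two constructions leave.

\item \textbf{Boxes.} Lists of $D$ random symbols contain many codewords on about
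$Rn/(1-\log_qD)$ coordinates, which is more than $k$. This is the usual proof of the
capacity bound, where $D=\ell$. Our observation is that the saving depends on $D$ only
through $\log D$, while the cost is linear in $D$. A small part of the room therefore
buys almost the whole saving, and the rest remains available for the Singleton
argument. Random choice followed by greedy completion is a familiar way to find dense
subgraphs; see, for example,~\cite{RT00}.

\item \textbf{Stars.} Among the exponentially many codewords that share about $k$
symbols with a fixed one, many also agree with each other on $\Omega(n/\log q)$ further
coordinates. This idea is from~\cite{BDG22,AGL24}. Chen, Cheraghchi, Si and
Zhang~\cite{CCSZ26} use a pigeonhole argument of the same kind for list recovery of
folded Reed--Solomon codes. The proof in~\cite{AGL24} first passes to a subcode of
larger distance, and that step causes its exponential loss in $L$. We avoid the step by
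counting codewords with multiplicity.
\end{enumerate}

\subsection{Warmup 1: Chains and the Singleton bound}

\begin{lemma}\label{lem:chain}
Let $C\subseteq[q]^n$ and $N\le L$. Let $T\subseteq[n]$ have size $t$, and let
$P_1,\dots,P_N\subseteq[n]$ have size $v$. There is a set $C'\subseteq C$ with
$|C\setminus C'|\le L^2q^k$ and the following property. For every $c_0\in C'$ and every
$E\subseteq C\setminus\{c_0\}$ with $|E|\le L-N$, there are distinct
$c_1,\dots,c_N\in C\setminus(E\cup\{c_0\})$ such that any list system containing $c_0$
on $T$ and each $c_j$ on $P_j$ contains each $c_j$ on at least $t$ coordinates.
\end{lemma}

\begin{proof}
Put $T_0=T$. Given $T_{j-1}$ of size $t$, choose $A_j\subseteq T_{j-1}\setminus P_j$ of
size $k=t-v$, and put $T_j=A_j\cup P_j$.

Put $C_N=C$. For $j=N,\dots,1$, let $C_{j-1}$ consist of those $c\in C_j$ whose
restriction to $A_j$ is shared by at least $L+1$ words of $C_j$, counting $c$ itself.
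Each step removes at most $Lq^k$ words, so $C'=C_0$ has the stated size.

Given $c_{j-1}\in C_{j-1}$, choose $c_j\in C_j$ with $c_j|_{A_j}=c_{j-1}|_{A_j}$ and
$c_j\notin E\cup\{c_0,\dots,c_{j-1}\}$. There are at least $L+1$ candidates, and at most
$L$ words are forbidden. By induction on $j$, the list system contains $c_j$ on $T_j$.
\end{proof}

For a code of rate at least $R$, the set $C'$ is nonempty by~\eqref{eq:tkv}. Take $N=L$,
with $\ell\le L$ and $R<\alpha\le1$. Once $c_0$ is inserted on $T$, the remaining
capacities are at most $L$ and sum to $\ell n-t$. By~\eqref{eq:gap},
\begin{equation}\label{eq:room}
  \ell n-t-Lv=-L\eps n+O(1).
\end{equation}
If $\eps<0$, Lemma~\ref{lem:deal} provides sets $P_1,\dots,P_L$ that fit, and we obtain
a violation. This proves the generalized Singleton bound. When $\eps>0$,
\eqref{eq:room} says that we are about $L\eps n$ symbols short, so we must save about
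$\eps n$ symbols per codeword.

\subsection{Warmup 2: Boxes and the capacity bound}

A \emph{$D$-box on $U$} is a tuple $(H_i)_{i\in U}$ of $D$-element subsets of $[q]$. It
\emph{contains} $c$ if $c_i\in H_i$ for all $i\in U$.

\begin{lemma}\label{lem:box}
Let $D\le q$ and $\sigma\log(q/D)<R\log q$, and let $M$ be a constant. For $n$
sufficiently large, every code of rate at least $R$ and every $U\subseteq[n]$ with
$|U|\le\sigma n+2$ admit a $D$-box on $U$ that contains at least $M$ codewords.
\end{lemma}

\begin{proof}
A uniformly random box contains $|C|(D/q)^{|U|}\ge2^{\Omega(n)}$ codewords in
expectation.
\end{proof}

Taking $D=\ell$ and $|U|=t$ gives the capacity bound of Remark~\ref{rem:capacity}.

\subsection{Warmup 3: Using both at once}

We now use small boxes, and complete each codeword in a box with symbols of its own.
These symbols must lie outside the set on which the box is defined. To spread the load,
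we use several boxes and move them around the coordinates.

\begin{proposition}\label{pr:warmup}
Let $\ell/L<\alpha\le1$ and $q>\ell$. Let $G$ be an integer with
$1\le G\le\sqrt\ell$, and put $D=\floor{\ell/G^2}$. If there are arbitrarily long
$q$-ary $(1-\alpha,\ell,L)$-list-recoverable codes of rate at least $R$, then
\[
  R\log q\le\Bigl(\alpha-\frac{\ell}{L}+\frac4G\Bigr)\log\frac qD .
\]
\end{proposition}

\begin{proof}
Let $\mu=\max\{0,\ell/L-4/G\}$, and suppose that $R\log q>(\alpha-\mu)\log(q/D)$. Put
$u=\floor{\mu n}$ and $m=\ceil{(L+1)/G}\le L/G+1$. Let $P_1,\dots,P_G$ be consecutive
intervals of length $u$ in the cyclic order on $[n]$. Choose
$U_j\subseteq[n]\setminus P_j$ of size $t-u$.

By Lemma~\ref{lem:box}, each $U_j$ has a $D$-box containing at least $Gm$ codewords.
Pick $m$ codewords from each box, with all $Gm\ge L+1$ choices distinct. Put all the
boxes into the lists, and insert the codewords of the $j$th box on $P_j$. Each chosen
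codeword is now contained in the lists on $t$ coordinates.

Each load is at most $GD+m\ceil{G\mu}$. If $\mu=0$, this is at most $\ell$. Otherwise
$\ceil{G\mu}\le G\ell/L-3$, and the load is at most
\[
  \frac{\ell}{G}+\Bigl(\frac LG+1\Bigr)\Bigl(\frac{G\ell}{L}-3\Bigr)
  \le\ell+\frac\ell G-\frac{3L}{G}+G\le\ell ,
\]
because $G^2\le\ell\le L$. We have found a violation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For the upper bound, apply Proposition~\ref{pr:warmup} with $G\to\infty$ slowly enough
that $G\le\sqrt\ell$ and $\log G=o(\log(q/\ell))$. Then
$\log(q/D)=(1+o(1))\log(q/\ell)$.

For the lower bound, put $R^*=\alpha-(\ell-\alpha)/L=\alpha-\theta+o(1)$, and define
$R$ by $R\log q=R^*\log(q/\ell)-5$. Then Proposition~\ref{pr:random} applies with
$\eps=R^*-R$.
\end{proof}

\section{The full lower bounds}\label{sec:proof}

\subsection{Additional ingredients}

Proposition~\ref{pr:warmup} wastes room in two ways. The boxes occupy up to $GD$ symbols
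per coordinate, and the loads are uneven by about $L/G$. Both amounts must be small
compared with $\eps L$, which would limit $D$ to about $\eps^2L$. For
Theorem~\ref{thm:main} we keep the number of boxes independent of $\eps$ and accept
uneven loads. We then fill the uneven remainder with a chain. The chain saves nothing,
but it contains only a small fraction of the $L+1$ codewords.

When $\eps L$ is small, we cannot afford even one box. For Theorem~\ref{thm:star} we use
the following star instead.

\begin{lemma}\label{lem:star}
Let $F,Z,I\subseteq[n]$ be disjoint, with $|Z|=2z$, $|I|=d$ and $(2q)^d\le2^z$. Let
$X\subseteq[q]^n$ have size greater than $2L\,q^{|F|+z}$. Then there are $c\in X$, a
string $y\in[q]^I$, and $L$ distinct words $c'\in X\setminus\{c\}$, each satisfying
$c'|_F=c|_F$ and
\[
  |\{i\in Z:c'_i=c_i\}|+|\{i\in I:c'_i=y_i\}|\ \ge\ z+d .
\]
\end{lemma}

\begin{proof}
Split $Z$ into $z$ pairs. Call $A\subseteq Z$ a \emph{transversal} if it contains
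exactly one element of each pair. By Cauchy--Schwarz, for each transversal $A$ at least
$|X|^2/q^{|F|+z}$ ordered pairs $(c,c')\in X^2$ agree on $F\cup A$. Hence there is some
$c\in X$ for which more than $2L\cdot2^z$ pairs $(c',A)$ satisfy
$c'|_{F\cup A}=c|_{F\cup A}$.

Consider a word $c'$ that occurs in such a pair. It agrees with $c$ on $z+j$ coordinates
of $Z$ for some $j\ge0$, and it occurs in exactly $2^j$ pairs. Call $c'$ \emph{heavy} if
$j\ge d$, and \emph{light} otherwise. The word $c$ itself is heavy, since $d\le z$.

If there are $L$ heavy words besides $c$, we are done, with any $y$. If some $L$ light
words have the same restriction to $I$, we are done, with $y$ equal to that restriction.
Otherwise the number of pairs is at most $L\cdot2^z+Lq^d\cdot2^d\le2L\cdot2^z$, a
contradiction.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta=1-R$ and $\sigma=R+(1+\gamma)\eps$, so that $\sigma\le1-\delta/2$. We have
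$q>\ell\ge D$, since otherwise the lists could be the whole alphabet. Suppose that the
conclusion fails. This is equivalent to
\[
  \sigma\log(q/D)<R\log q .
\]
Let $s=\ceil{\sigma n}$. By Lemma~\ref{lem:box}, every set of $s$ coordinates has a
$D$-box containing at least $L+1$ codewords. If $s\ge t$, this is already a violation.
So assume that $s<t$, and put
\[
  \mu=\alpha-\sigma>0,\qquad u=t-s\le\mu n+1,\qquad w=n-s\ge\delta n/2-1 .
\]
Note that $u\le w$. With $\Lambda=\gamma\eps L$, equation~\eqref{eq:gap} becomes
\begin{equation}\label{eq:budget}
  \ell=\alpha+L\mu+\Lambda .
\end{equation}

\emph{Parameters.} We use $G$ boxes with $m$ codewords each, and a chain with $N+1$
codewords, where
\[
  m=\floor{\frac{\gamma R\delta L}{16}},\qquad
  G=\floor{\frac{(1-\gamma/8)L}{m}},\qquad N=L-Gm .
\]
The assumption $D\ge2$ gives $\Lambda\ge1024/(\gamma R\delta)\ge4096$. In particular
$\gamma R\delta L/16\ge2$, so $m\ge\gamma R\delta L/32$ and $G\le32/(\gamma R\delta)$.
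Using $2\le D\le\gamma R\delta\Lambda/512$ and $m\le\gamma L/64$, we obtain
\begin{equation}\label{eq:params}
  GD\le\frac{\Lambda}{16},\qquad G\le\frac{\Lambda}{32},\qquad
  \frac{\gamma L}{8}\le N\le\frac{\gamma L}{4},\qquad m\le\frac{R\delta N}{2}.
\end{equation}

\emph{Room for the boxes and their codewords.} Let $B_1,\dots,B_G$ be consecutive
intervals of length $w$ in the cyclic order on $[n]$. The $j$th box will be defined on
$[n]\setminus B_j$, which has size $s$. Its $m$ codewords will each be inserted on $u$
coordinates of $B_j$. Let $h=\ceil{mu/w}\le m$. By Lemma~\ref{lem:deal}, we can choose
these $m$ sets so that each coordinate of $B_j$ is used at most $h$ times. For large
$n$, \eqref{eq:params} gives
\begin{equation}\label{eq:h}
  h\le\frac{2m\mu}{\delta}+2\le N\mu+2 .
\end{equation}

Let $x_i=h\cdot|\{j:i\in B_j\}|$. Because the intervals are consecutive, any two of the
numbers $x_i$ differ by at most $h$. For large $n$, their average is
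\[
  \frac{Ghw}{n}\le\frac{G(mu+w)}{n}\le Gm\mu+G+1 .
\]

\emph{Room for the chain.} Put $r_i=\ell-GD-1-x_i$, and let $\bar r$ be the average of
the $r_i$. By~\eqref{eq:budget} and~\eqref{eq:params},
\[
  \bar r\ \ge\ N\mu+\Lambda-GD-G-2\ \ge\ N\mu+\tfrac78\Lambda .
\]
By~\eqref{eq:h}, every $r_i$ is at least $\bar r-h>0$. We claim that
\begin{equation}\label{eq:fits}
  \sum_{i=1}^n\min\{r_i,N\}\ge Nv .
\end{equation}
First suppose that all $r_i\le N$. Then the left side is $n\bar r$, while
\[
  \frac{Nv}{n}=N\mu+N(1+\gamma)\eps+O(1/n)\le N\mu+\tfrac12\Lambda+O(1/n)\le\bar r .
\]
Now suppose that some $r_i>N$. Then every $r_i$ is at least
$N-h\ge N-m\ge(1-R/2)N$. Since $v\le(1-R)n+O(1)$, \eqref{eq:fits} holds in this case
too. By Lemma~\ref{lem:deal}, there are sets $P_1,\dots,P_N$ of size $v$ such that each
$i$ lies in at most $r_i$ of them.

\emph{The violation.} Apply Lemma~\ref{lem:chain} with these sets, any $T$ of size $t$,
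and $E=\emptyset$, to obtain $c_0,\dots,c_N$. Insert $c_0$ on $T$ and each $c_j$ on
$P_j$. Next, for $j=1,\dots,G$, add to the lists a $D$-box on $[n]\setminus B_j$ that
contains at least $L+1$ codewords. Pick $m$ of these codewords that have not been used
yet, and insert them on the $m$ subsets of $B_j$ chosen above.

We now have $N+1+Gm=L+1$ distinct codewords. Those of the chain are contained in the
lists on at least $t$ coordinates, by Lemma~\ref{lem:chain}. The others are contained in
the lists on at least $s+u=t$ coordinates. The load of coordinate $i$ is at most
$1+r_i+GD+x_i=\ell$. This is a violation, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Apply Theorem~\ref{thm:main} with $\gamma=1/\log\ell$. Then
$\log D\ge(1-o(1))\log\ell$, so $\log q^*\ge(1-o(1))(R/\eps)\log\ell$.
Proposition~\ref{pr:random} gives $\log q^*\le(1+R/\eps)\log\ell+5/\eps+1$. The last
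statement follows from $L\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Write $\delta=1-R$. If $\eps>\ell/L$, the claimed bound is less than $1$ and there is
nothing to prove. So assume that $\eps\le\ell/L$. By~\eqref{eq:gap}, we have
$\alpha-R\le2\ell/L\le\delta/4$. Hence $1-\alpha\ge3\delta/4$, and
\[
  \alpha-R\ge\frac{\ell-\alpha}{L}\ge\frac{(1-\alpha)\ell}{L}\ge\frac{3\delta\ell}{4L}.
\]

\emph{Parameters.} Put
\[
  \zeta=\frac{R\delta\ell}{2L},\qquad z=\floor{\zeta n},\qquad
  d=\floor{\frac{z}{\log(2q)}},\qquad m=\floor{\frac{\delta L}{4}},\qquad N=L-m .
\]
Since $\zeta<\alpha-R$ and $\zeta\le R\delta^2/16$, we have $d\le z\le\min\{k,v\}$ for
large $n$. Also $m\ge2$, so $m-1\ge(m+1)/3>\delta L/12$, and $N\ge3L/4\ge\ell$.

Suppose that $\log(2q)\le R\delta^2\ell/(24L\eps)$. Then
\begin{equation}\label{eq:saving}
  \frac{(m-1)\zeta}{\log(2q)}>L\eps .
\end{equation}
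We will derive a contradiction. As $\log q\ge\frac12\log(2q)$, this proves the theorem.

\emph{Room for the star.} Let $T=\{1,\dots,t\}$. Choose disjoint $F,Z\subseteq T$ of
sizes $k-z$ and $2z$. Choose $I\subseteq[n]\setminus T$ of size $d$, and let
$W=[n]\setminus(T\cup I)$. For large $n$,
\[
  |W|\ge\tfrac58\delta n,\qquad v\le\tfrac14\delta n+O(1)\le|W|,\qquad
  mv\le\tfrac12\delta\ell n+O(1)\le\ell|W| .
\]
By Lemma~\ref{lem:deal}, there are sets $Q_1,\dots,Q_m\subseteq W$ of size $v-d$ that
use each coordinate at most $\ell$ times. Let $x_i=1$ for $i\in T\cup I$, and let
$x_i=|\{j:i\in Q_j\}|$ for $i\in W$.

\emph{Room for the chain.} Put $r_i=\ell-x_i$, so that $0\le r_i\le N$.
By~\eqref{eq:room},
\[
  \sum_{i=1}^nr_i-Nv=\ell n-t-d-m(v-d)-(L-m)v=(m-1)d-L\eps n+O(1).
\]
By~\eqref{eq:saving}, this is positive for large $n$. Lemma~\ref{lem:deal} therefore
gives sets $P_1,\dots,P_N$ of size $v$ such that each $i$ lies in at most $r_i$ of them.

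\emph{The violation.} Let $C'$ be the subcode that Lemma~\ref{lem:chain} gives for
$T,P_1,\dots,P_N$. By~\eqref{eq:tkv}, $|C'|>2Lq^k$. Apply Lemma~\ref{lem:star} with
$X=C'$. It yields a word $c_0\in C'$, a string $y\in[q]^I$, and $L$ further codewords,
of which we keep $m$, say $e_1,\dots,e_m$. Then apply Lemma~\ref{lem:chain} to $c_0$ and
$E=\{e_1,\dots,e_m\}$ to obtain $c_1,\dots,c_N$.

Insert $c_0$ on $T$, the string $y$ on $I$, each $e_j$ on $Q_j$, and each $c_j$ on
$P_j$. The load of coordinate $i$ is at most $x_i+r_i=\ell$. The words $c_0,\dots,c_N$
are contained in the lists on at least $t$ coordinates. Each $e_j$ is contained in the
lists on $F$, on at least $z+d$ coordinates of $Z\cup I$, and on $Q_j$. This makes at
least
\[
  (k-z)+(z+d)+(v-d)=t
\]
coordinates. These $N+1+m=L+1$ distinct codewords form a violation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
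We first show that
\begin{equation}\label{eq:minL}
  \log q\ge\Omega_R(\min\{L,1/\eps\}).
\end{equation}
For $\ell=1$, this is the consequence of the capacity bound recorded
in~\cite[Remark~1.2]{AGL24}. For $\ell\ge2$, let $K=\frac{1024}{R(1-R)}$ and
$\eps'=\max\{\eps,K/L\}$. If $\eps'>\frac{1-R}{4}$, then $L=O_R(1)$ and~\eqref{eq:minL}
is trivial. Otherwise, the agreement fraction that corresponds to $\eps'$ lies between
$\alpha$ and $1$, so the code also has gap $\eps'$. Theorem~\ref{thm:main} with
$\gamma=1$ then gives $\log q\ge R/(2\eps')$, which proves~\eqref{eq:minL}.

If $L\ge\sqrt{\ell/\eps}$, the corollary follows from~\eqref{eq:minL}. If
$L<\sqrt{\ell/\eps}$, it follows from Theorem~\ref{thm:star}.
\end{proof}

\section{Concluding Remarks}

Our two arguments stop for complementary reasons. A box takes room that none of its
codewords owns, and this costs order $1/L$ in the gap. A star wastes no room, but its
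center agrees with the lists on only about $(\ell/L+\eps)n$ coordinates beyond the $k$
that each leaf shares with it. This limits the number of distinct leaves. Neither
argument gives an exponential bound when $\ell\ll L\ll1/\eps$.

\begin{question}
Fix $\ell\ge1$ and $R\in(0,1)$. Does gap $\eps$ require $q\ge2^{\Omega_R(1/\eps)}$ for
all $L\ge8\ell/(1-R)$, with a constant independent of $L$? For $\ell\ge2$, does it
require $q\ge\ell^{\Omega_R(1/\eps)}$?
\end{question}

For $\ell=1$, this is the question of~\cite{AGL24}. At the other extreme,
Theorem~\ref{thm:star} needs $L$ to exceed $\ell$ by a constant factor. Some such
restriction is necessary, since algebraic-geometry codes achieve polynomial alphabets
at $\ell=L=1$. We do not know what happens for fixed $\ell=L\ge2$ as $\eps\to0$.

\begin{thebibliography}{BCPZ26}

\bibitem[AGL24]{AGL24}
O.~Alrabiah, V.~Guruswami, and R.~Li.
AG codes have no list-decoding friends: Approaching the generalized Singleton bound
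requires exponential alphabets. In \emph{SODA}, 2024.

\bibitem[BCPZ26]{BCPZ26}
J.~Brakensiek, Y.~Chen, A.~Putterman, and Z.~Zhang.
Bounds and limitations on codes achieving list recovery capacity.
arXiv:2607.19576, 2026.

\bibitem[BDG22]{BDG22}
J.~Brakensiek, M.~Dhar, and S.~Gopi.
Improved field size bounds for higher order MDS codes. arXiv:2212.11262, 2022.

\bibitem[CCSZ26]{CCSZ26}
Y.~Chen, M.~Cheraghchi, K.-S.~Si, and Z.~Zhang.
Evidence toward a conjecture in list recoverability of folded Reed--Solomon codes.
arXiv:2611.30030, 2026.

\bibitem[GS95]{GS95}
A.~Garcia and H.~Stichtenoth.
A tower of Artin--Schreier extensions of function fields attaining the
Drinfeld--Vl\u{a}du\c{t} bound. \emph{Inventiones Mathematicae}, 121:211--222, 1995.

\bibitem[GST24]{GST24}
E.~Goldberg, C.~Shangguan, and I.~Tamo.
Singleton-type bounds for list-decoding and list-recovery, and related results.
\emph{Journal of Combinatorial Theory, Series A}, 2024.

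\bibitem[RT00]{RT00}
J.~Radhakrishnan and A.~Ta-Shma.
Bounds for dispersers, extractors, and depth-two superconcentrators.
\emph{SIAM Journal on Discrete Mathematics}, 13(1):2--24, 2000.

\bibitem[ST20]{ST20}
C.~Shangguan and I.~Tamo.
Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius.
In \emph{STOC}, pages 538--551, 2020.

\bibitem[TVZ82]{TVZ82}
M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and Th.~Zink.
Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound.
\emph{Mathematische Nachrichten}, 109:21--28, 1982.

\end{thebibliography}

\appendix
\section{Deferred Proof}

\subsection{Proof of Proposition~\ref{pr:random}}\label{app:random}

\begin{proof}
The hypothesis implies $q>\ell$. Draw $M=\ceil{2Lq^{Rn}}\le3Lq^{Rn}$ words
independently and uniformly from $[q]^n$. Call a set of $L+1$ indices \emph{bad} if some
list system with loads at most $\ell$ contains each of the corresponding words on at
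least $\alpha n$ coordinates.

We may assume that all lists have size exactly $\ell$, so there are at most
$(eq/\ell)^{\ell n}$ list systems to consider. A fixed one contains a random word on at
least $\alpha n$ coordinates with probability at most $2^n(\ell/q)^{\alpha n}$.
By~\eqref{eq:gap} and $\ell\le L$, a given set of indices is therefore bad with
probability at most
\[
  \pi:=e^{\ell n}\,2^{(L+1)n}\,(\ell/q)^{((L+1)\alpha-\ell)n}
  \le2^{4Ln}(\ell/q)^{L(R+\eps)n}.
\]
For large $n$,
\[
  M^L\pi\le(3L)^L\,2^{Ln(4+(R+\eps)\log\ell-\eps\log q)}\le(3L)^L\,2^{-Ln}\le\tfrac12 .
\]
The expected number of bad sets is thus at most $M/2$. Fix an outcome with at most this
many, and delete one index from each bad set.

No word occurs $L+1$ times among the remaining indices, since those occurrences would
form a bad set. So at least $M/(2L)\ge q^{Rn}$ distinct words remain, and they form a
$(1-\alpha,\ell,L)$-list-recoverable code.
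\end{proof}

\end{document}
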